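\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\DC}{{\mathbb C}}
\newcommand{\DK}{{\mathbb K}}
\newcommand{\DN}{{\mathbb N}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\DR}{{\mathbb R}}
\newcommand{\DV}{{\mathbb V}}
\newcommand{\DZ}{{\mathbb Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ad}{ad}

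\begin{document}

\title[Blocks of $\CO$ without translation functors]{Blocks of Category $\CO$ over symmetrizable Kac-Moody Algebras without translation functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a non-critical block of category $\CO$ with a highest (or with a lowest) parameter is determined by its integral Coxeter system, the stabilizer of that parameter, and the products of opposite Cartan integers of its simple integral roots. This is Fiebig's equivalence theorem with one added hypothesis. As an application we compute centers in rank two and show that the theorem is false without this hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The category $\CO$ of a Kac-Moody algebra is a product of blocks $\CO_\Lambda$, where $\Lambda$ is the set of highest weights of the simple objects in the block. Away from the critical hyperplanes, $\Lambda$ is an orbit of a Coxeter group $\CW(\Lambda)$, the integral Weyl group. For semisimple Lie algebras, Soergel \cite{Soe1} discovered that the Coxeter system $(\CW(\Lambda),\CS(\Lambda))$ and the stabilizer of the extremal weight determine the block. Fiebig \cite[Theorem 4.1]{Fie2} stated the same for symmetrizable Kac-Moody algebras, for two blocks that both have a dominant or both have an antidominant weight, with finite stabilizer. The purpose of this article is to simplify the proof.

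The statement has to be corrected first: \emph{in the generality of \cite{Fie2} it is false}. For the Cartan matrices
$$
\begin{pmatrix}2&-2\\-2&2\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}2&-5\\-5&2\end{pmatrix}
$$
the blocks of the weight $-2\rho$ satisfy all its hypotheses, but their centers are not isomorphic (Theorem \ref{counterexample}). The description of a block in \cite{Fie2} involves the integral roots, and the Coxeter system does not determine these. What is missing are the numbers
$$
q_{st}=\langle\alpha_s,\alpha_t^\vee\rangle\langle\alpha_t,\alpha_s^\vee\rangle
$$
for those $s,t\in\CS(\Lambda)$ whose product has infinite order. We prove the theorem under the additional hypothesis that these numbers agree for the two blocks (Theorem \ref{main}). The hypothesis is automatic if there are no such pairs, or if both algebras are of finite or affine type. For regular antidominant blocks it is necessary for an equivalence that respects the parameters (Proposition \ref{necessity}). We impose no other restriction. The blocks may be singular, and the simple integral roots may be linearly dependent or infinite in number.

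Let us recall the earlier arguments. The proof in \cite{Fie2} studies the functor $\DV$ represented by a limit of deformed antidominant projectives. It rests on three results of \cite{Fie1}: the construction of biadjoint translation functors for Kac-Moody algebras, the description of the subgeneric blocks by a quiver, and the computation of the deformed center. Translation functors are used to show that $\DV$ has rank one on Verma modules, to build the projectives in a regular block, and to reach the singular blocks. This requires a description of their effect under $\DV$. In \cite{Fie3}, the work closest to ours, Fiebig builds on this theory and identifies the deformed projectives with the sheaves of Braden and MacPherson \cite{BMP} on a moment graph.

We need none of these three results. Suppose that $\Lambda$ has an antidominant element $\lambda$. The proof has three steps.
\begin{itemize}
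\item[(A)] The simple module $L(\lambda)$ occurs once in each Verma module of the block. This follows by conjugating with complex powers of the Chevalley generators (Lemma \ref{multiplicity}).
\item[(B)] Morphisms between deformed projectives are the linear maps between their images under $\DV$ that commute with the Casimir operator. This follows from (A) and Nakayama's lemma (Theorem \ref{struktursatz}).
\item[(C)] When one weight is added to a truncation, the image of a projective changes by a fiber product that can be read off from the embeddings of Verma modules (Theorem \ref{recursion}).
\end{itemize}
Regular and singular blocks are treated at once. From representation theory we quote only the Kac-Kazhdan theorem, the basic properties of truncated projectives and, for the dominant case, the undeformed tilting equivalence.

Several ideas are borrowed. The functor $\DV$ is Soergel's. Localization at primes of height one and the use of the tilting equivalence are as in \cite{Fie2}. The conjugation in (A) is Mathieu's twisted localization \cite{Mat}, and Enright functors serve a similar purpose in \cite{KT}. Step (B) is an instance of a principle from the theory of highest weight covers, see \cite[Section 2.4]{RSVV} and \cite[Section 3]{Los}. The recursion in (C) is that of \cite{BMP}, so the resulting description is the one of \cite{Fie3}, where the interpolation argument of Proposition \ref{gluing} also appears for the structure algebra. Our contribution is to derive the recursion directly and to determine the data on which it depends.

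\section{Preliminaries}

Throughout, $\fg=\fn^-\oplus\fh\oplus\fn$ is a symmetrizable Kac-Moody algebra over $\DC$ with simple roots $\Pi$ and Weyl group $\CW$, and $\fb=\fh\oplus\fn$. We fix a non-degenerate invariant form and $\rho\in\fh^*$ with $2(\rho,\alpha)=(\alpha,\alpha)\in\DQ_{>0}$ for $\alpha\in\Pi$, and put $w.\mu=w(\mu+\rho)-\rho$. The objects of $\CO$ are the weight modules on which $\fb$ acts locally finitely. We write $M(\mu)$ and $L(\mu)$ for the Verma module and the simple module of highest weight $\mu$. All Verma flags are finite.

\subsection{Verma modules and blocks}
Draw an arrow $\nu\to\mu$ if there are a positive root $\beta$ and an integer $m\ge1$ with $\mu-\nu=m\beta$ and $2(\mu+\rho,\beta)=m(\beta,\beta)$.

\begin{theorem}[\cite{KK}, see {\cite[Theorem 2.5.1]{KT}}]\label{KK}
The following are equivalent: $L(\nu)$ is a subquotient of $M(\mu)$; there is a directed path, possibly empty, from $\nu$ to $\mu$; there is an embedding $M(\nu)\hookrightarrow M(\mu)$.
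\end{theorem}

The theorem remains true over any extension field of $\DC$, because $\fg$ is defined over $\DQ$ and any two weights are defined over a field that embeds into $\DC$.

Let $\Lambda\subset\fh^*$ be a \emph{class}, i.e.\ a connected component of this graph. The block $\CO_\Lambda$ consists of the modules whose simple subquotients have highest weights in $\Lambda$. A root $\beta$ is \emph{integral} if $2(\mu+\rho,\beta)\in\DZ(\beta,\beta)$ for some $\mu\in\Lambda$. We always assume that $\Lambda$ is \emph{non-critical} in the sense of \cite{Fie2}, which means that all integral roots are real. Then $\Lambda$ is an orbit of the group $\CW(\Lambda)$ generated by their reflections. Stabilizers are taken in this group, and $\Lambda$ is \emph{regular} if they are trivial. A largest element of $\Lambda$ is called \emph{dominant} and a smallest one \emph{antidominant}.

We use the standard facts on integral Weyl groups \cite[Section 2.2]{KT}. The group $\CW(\Lambda)$ has Coxeter generators $\CS(\Lambda)$ whose positive roots $\alpha_s$ satisfy $(\alpha_s,\alpha_t)\le0$ for $s\ne t$. The positive integral roots $\beta$ are sums of the $\alpha_s$, the $s_\beta$ are the reflections of this Coxeter system, and $l(s_\beta w)<l(w)$ if and only if $w^{-1}\beta<0$. For $s\neq t$ put
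$$
q_{st}=\frac{4(\alpha_s,\alpha_t)^2}{(\alpha_s,\alpha_s)(\alpha_t,\alpha_t)}\in\DN.
$$
The order of $st$ is $2,3,4,6$ for $q_{st}=0,1,2,3$ and is infinite for $q_{st}\ge4$.

\subsection{The graph of an antidominant class}\label{graph}
Unless stated otherwise, $\Lambda$ has an antidominant element $\lambda$. Then $(\lambda+\rho,\beta)\le0$ for all positive integral roots $\beta$. Hence the arrows ending in $w.\lambda$ are the $rw.\lambda\to w.\lambda$, where $r$ is a reflection with $l(rw)<l(w)$ and $rw.\lambda\ne w.\lambda$. So the directed graph $\Lambda$ depends only on the Coxeter system and on $\Stab(\lambda)$. A reduced word for $w$ gives a path from $\lambda$ to $w.\lambda$. Thus $M(\lambda)=L(\lambda)$ is the only simple Verma module in the block, and it embeds into all others.

Fix an enumeration $\mu_1=\lambda,\mu_2,\dots$ of $\Lambda$ in which arrows increase the index, for example by the height of $\mu-\lambda$. We write $i\to j$ for $\mu_i\to\mu_j$. Let $\CO_n\subset\CO_\Lambda$ consist of the modules of finite length with composition factors among $L(\mu_1),\dots,L(\mu_n)$. It contains $M(\mu_n)$ by Theorem \ref{KK}. A finitely generated object of $\CO_\Lambda$ has a finite filtration by highest weight modules, so it lies in some $\CO_n$.

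\subsection{Deformation}
Let $E$ be a finite dimensional complex vector space. We call a linear map $h\colon\fh^*\to E$ \emph{separating} if it is injective on $\Lambda$ and no three points of $h(\Lambda)$ are collinear. Let $V$ be the real span of the integral roots.

\begin{lemma}\label{separating}
Let $N\subset V$ be a subspace that is orthogonal to $V$ and contains no non-trivial non-negative combination of the $\alpha_s$, for example $N=0$. Then each linear map $h\colon\fh^*\to(V/N)\otimes_\DR\DC$ extending the projection $V\to V/N$ is separating.
\end{lemma}
\begin{proof}
Otherwise $N$ contains a convex combination of $\mu'-\mu$ and $\mu''-\mu$ for some $\mu\in\Lambda$ and $\mu',\mu''\in\Lambda\setminus\{\mu\}$. As $\CW(\Lambda)$ fixes $N$, we may take $\mu=\lambda$. But $\mu'-\lambda$ and $\mu''-\lambda$ are non-empty sums of the $\alpha_s$.
\end{proof}

Fix a separating map $h$. Let $R$ be the completed symmetric algebra of $E$, a power series ring with maximal ideal $\fm$ and quotient field $Q$. The letter $T$ denotes a localization of $R$ at a prime ideal, or its residue field. This includes $R$, $Q$ and $\DC$. Unadorned tensor products are over $R$.

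Define $\tau\in\fh^*\otimes_\DC E$ by $(\tau,\gamma)=h(\gamma)$ for $\gamma\in\fh^*$. We work with $\fg\otimes_\DC T$-modules $M=\bigoplus_{\xi\in\fh^*}M_\xi$, where $\fh$ acts on $M_\xi$ by $\xi+\tau$, and we refer to the $\xi$ with $M_\xi\ne0$ as the weights of $M$. Let $M_T(j)$ be the Verma module induced from the character $\mu_j+\tau$. The Casimir operator $\Omega$ is a natural endomorphism of the modules whose weights are bounded above. It acts on $M_R(j)$ by $c_j=(\mu_j+\tau+2\rho,\mu_j+\tau)$, and
$$
c_j-c_i=2h(\mu_j-\mu_i).
$$
So for fixed $j$ the elements $c_j-c_i$, $i\ne j$, are non-zero and pairwise non-proportional linear forms. We call $c_j-c_i$ the \emph{label} of an arrow $i\to j$.

\begin{lemma}\label{residue}
Let $\fp\subset R$ be a prime ideal with residue field $\DK$. If the label of $i\to j$ lies in $\fp$, then $M_\DK(i)$ embeds into $M_\DK(j)$. If no arrow ending in $j$ has its label in $\fp$, then $M_\DK(j)$ is simple. Moreover, $\Hom(M_T(j),M_T(i))=0$ for $j>i$ and all $T$.
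\end{lemma}
\begin{proof}
Since $\fp\subset\fm$, the equation $2(\mu_j+\tau+\rho,\beta)=m(\beta,\beta)$ holds in $\DK$ if and only if $2(\mu_j+\rho,\beta)=m(\beta,\beta)$ and $h(\beta)\in\fp$. Apply Theorem \ref{KK} over $\DK$, and for the last claim over the quotient field of $T$.
\end{proof}

\subsection{Projective objects}
Let $\CM_n$ be the category of modules with a Verma flag by $M_R(1),\dots,M_R(n)$. The following is the usual construction of truncated projectives (\cite{RW}, \cite[Section 2]{Fie1}), adapted to our enumeration.

\begin{proposition}\label{projectives}
There are objects $P_n(x)\in\CM_n$, for $1\le x\le n$, with the following properties.
\begin{enumerate}
\item On $\CM_n$ the functor $\Hom(P_n(x),\cdot)$ is exact, its values are free $R$-modules of finite rank, and it commutes with $\cdot\otimes T$.
\item $P_n(x)\otimes\DC$ is a projective cover of $L(\mu_x)$ in $\CO_n$. In particular, $P_n(x)$ is indecomposable.
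\item $P_x(x)=M_R(x)$, and for $n>x$ there is an exact sequence
\begin{equation}\label{sequence}
0\to M_R(n)^{\oplus r}\to P_n(x)\to P_{n-1}(x)\to0\tag{$*$}
\end{equation}
with $r\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\nu\ge\mu_1,\dots,\mu_n$ and consider only modules with weights $\le\nu$. For $\mu_i\le\nu$ the functor $M\mapsto M_{\mu_i}$ is represented, compatibly with base change, by the module $I$ induced from the largest quotient of $U(\fn)\otimes_\DC R_{\mu_i+\tau}$ with weights $\le\nu$. It has a Verma flag. The algebra $\End(I)=I_{\mu_i}$ is finite over the complete ring $R$, so idempotents lift. Hence the summand of $I\otimes\DC$ that is a projective cover of $L(\mu_i)$ lifts to a summand $P(i)$ of $I$. The functor $\Hom(P(i),\cdot)$ is a summand of the weight space functor and so has the properties in (1).

As a summand of $I$, the module $P(i)$ has a Verma flag. By BGG reciprocity over $\DC$ \cite{RW}, the Verma module of weight $\mu\le\nu$ occurs in it $[M(\mu):L(\mu_i)]$ times. So $M_R(i)$ is the top subquotient, and all others are of the form $M_R(j)$ with $j>i$. Lemma \ref{residue} now gives $\Ext^1(M_R(i),M_R(j))=0$ for $j\le i$. Hence we can rearrange the flag of $P(x)$ so that the indices increase from top to bottom and equal indices form direct sums. Let $P_n(x)$ be the quotient by the part with indices $>n$. After base change this part admits no non-zero map to $M\otimes T$ for $M\in\CM_n$, nor to an object of $\CO_n$. This proves (1) and (2).

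These two properties determine $P_n(x)$, as an isomorphism over $\DC$ lifts to a morphism over $R$, which is bijective on weight spaces by Nakayama's lemma. So the choice of $\nu$ is irrelevant, and (3) holds by construction.
\end{proof}

We fix the sequences \eqref{sequence} once and for all.

\subsection{The tilting equivalence}
For any non-critical class $\Lambda$ let $\CM_\Lambda\subset\CO_\Lambda$ be the category of undeformed modules with a Verma flag. The set $\Lambda^\circ=-2\rho-\Lambda$ is a non-critical class with the same integral roots. The map $\mu\mapsto-2\rho-\mu$ is $\CW(\Lambda)$-equivariant and reverses the order.

\begin{theorem}[Arkhipov, Soergel \cite{Soe2}]\label{tilting}
There is a $\DC$-linear equivalence of exact categories $\CM_\Lambda\cong\CM_{\Lambda^\circ}^{opp}$ that sends $M(\mu)$ to $M(-2\rho-\mu)$.
\end{theorem}

\section{The Struktursatz and the gluing of projective objects}

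\subsection{The antidominant multiplicity}

\begin{lemma}\label{multiplicity}
We have $[M(\mu):L(\lambda)]=1$ for all $\mu\in\Lambda$.
\end{lemma}
\begin{proof}
Put $U=U(\fg)$ and $U^-=U(\fn^-)$. For any $\mu\in\fh^*$ let $d(\mu)$ be the supremum of the lengths of those chains of submodules of $M(\mu)$ in which each successive quotient contains a non-zero free $U^-$-module. Since $L(\lambda)=M(\lambda)$, we have $d(\lambda)=1$ and $1\le[M(\mu):L(\lambda)]\le d(\mu)$ for $\mu\in\Lambda$. It therefore suffices to show that $d(\mu)=d(s_\alpha.\mu)$ for all $\mu\in\fh^*$ and all $\alpha\in\Pi$, integral or not.

Let $e,f$ be the Chevalley generators for $\alpha$. As $\ad f$ is locally nilpotent, the powers of $f$ form an Ore set in $U$ and in $U^-$. The localization $M(\mu)_f$ is free over $U^-_f$ on the highest weight vector $v$. The number $d(\mu)$ is unchanged if we replace $U$, $U^-$, $M(\mu)$ by $U_f$, $U^-_f$, $M(\mu)_f$ in its definition. Indeed, in one direction we localize a chain. In the other we intersect a chain with $M(\mu)$ and multiply the free generators by a high power of $f$.

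Following \cite{Mat}, put
$$
\theta_z(u)=\sum_{k\ge0}\binom{-z}{k}(\ad f)^k(u)f^{-k}\qquad(z\in\DC,\ u\in U_f).
$$
This is polynomial in $z$ and equals $f^{-z}uf^z$ for $z\in\DZ$. So $\theta_z$ is an automorphism of $U_f$ and of $U^-_f$, with inverse $\theta_{-z}$. Let $U_f$ act on $M(\mu)_f$ through $\theta_z$. Then $v$ has weight $\mu-z\alpha$, it is killed by the Chevalley generators of $\fn$ other than $e$, and
$$
\theta_z(e)v=z\bigl(\langle\mu+\rho,\alpha^\vee\rangle-z\bigr)f^{-1}v.
$$
These are polynomial identities in $z$, and they hold for $z\in\DN$. For $z=\langle\mu+\rho,\alpha^\vee\rangle$ the twisted module is thus freely generated over $U^-_f$ by a highest weight vector of weight $s_\alpha.\mu$, so it is isomorphic to $M(s_\alpha.\mu)_f$. Twisting affects neither the submodules nor freeness over $U^-_f$. Hence $d(\mu)=d(s_\alpha.\mu)$.
\end{proof}

\subsection{The structure functor}
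On $\CM_n$ define $\DV=\Hom(P_n(1),\cdot)$. By \eqref{sequence} and Lemma \ref{residue}, this extends the functor $\DV$ on $\CM_{n-1}$. Each $\DV M$ is a free $R$-module with an endomorphism $\Omega$, and $\DV M_R(j)\cong R$ by Lemma \ref{multiplicity}.

\begin{theorem}\label{struktursatz}
Let $P=P_n(x)$ and $M=P_m(y)$ with $m\le n$. Then
$$
\Hom(P,M)\to\Hom_R(\DV P,\DV M)
$$
is a split injection of $R$-modules. Its image consists of the maps that commute with $\Omega$.
\end{theorem}
\begin{proof}
A simple submodule of $M\otimes\DC$ embeds into a Verma module. As $U(\fn^-)$ is a domain, it is itself a Verma module, so it is $L(\lambda)$. Hence the exact functor $\Hom(P_n(1)\otimes\DC,\cdot)$ on $\CO_n$ kills no non-zero submodule of $M\otimes\DC$, and therefore no non-zero morphism into $M\otimes\DC$. This says that our map of free $R$-modules is injective modulo $\fm$. So it is split injective.

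In particular its cokernel is torsion free, and we may determine the image over $Q$. Since the $c_j$ are distinct, $\Omega$ splits the sequences \eqref{sequence} over $Q$. So $P\otimes Q$ and $M\otimes Q$ are direct sums of modules $M_Q(j)$. The claim follows, because $\End(M_Q(j))=Q$ and $\DV M_R(j)\otimes Q$ is a line on which $\Omega$ acts by $c_j$.
\end{proof}

\subsection{The gluing}
Fix $x$, and for $n\ge x$ put $B_n=B_n(x)=\DV P_n(x)$. For $v\in B_n\otimes Q$ let $v_j$ be its component in the $c_j$-eigenspace of $\Omega$. By \eqref{sequence}, $B_{n-1}$ is the image of $B_n$ under the map that omits $v_n$. So $F_j=F_j(x)=\{v_j\mid v\in B_n\}$ does not depend on $n\ge j$, it is zero for $j<x$, and
$$
B_n\subset B_{n-1}\oplus F_n\subset F_1\oplus\dots\oplus F_n\qquad(n>x).
$$

\begin{lemma}\label{stalks}
The $R$-modules $F_j$ are free. Let $v\in B_n$ and $j\le n$, and let $\fp$ be a prime ideal with residue field $\DK$. Then $v_j\in\fp F_j$ if and only if $g\circ(v\otimes\DK)=0$ for all $g\colon P_n(x)\otimes\DK\to M_\DK(j)$.
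\end{lemma}
\begin{proof}
Apply Theorem \ref{struktursatz} to $M=P_j(j)=M_R(j)$ and dualize. This shows that composition defines a surjection $B_n\to\Hom(P_n(x),M_R(j))^*$. Over $Q$ one sees that its kernel is given by $v_j=0$. So $F_j$ is dual to the free module $\Hom(P_n(x),M_R(j))$, whose formation commutes with base change. Both claims follow.
\end{proof}

For $n>x$ let $D_n$ be the image of the map
$$
\pi\colon B_{n-1}\to\bigoplus_{i\to n}F_i/(c_n-c_i)F_i,\qquad u\mapsto(u_i)_{i\to n}.
$$

\begin{proposition}\label{gluing}
For $u\in B_{n-1}$ we have $(u,0)\in B_n$ if and only if $\pi(u)=0$.
\end{proposition}
\begin{proof}
Write $P=P_n(x)$. Suppose that $v=(u,0)$ lies in $B_n$. Let $\fp$ be generated by the label of an arrow $i\to n$, and let $\DK$ be its residue field. By Lemma \ref{stalks}, every map $P\otimes\DK\to M_\DK(n)$ kills $v\otimes\DK$. As $M_\DK(i)\subset M_\DK(n)$, so does every map $P\otimes\DK\to M_\DK(i)$. Hence $u_i\in\fp F_i$.

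Conversely, suppose that $\pi(u)=0$, and choose $v=(u,v_n)\in B_n$. The free module $B_n$ is the intersection of its localizations at the primes of height one. So let $\fp$ be such a prime, with residue field $\DK$, and put $T=R_\fp$. We have to show that $v_n\in B_n\otimes T$.

Suppose first that no arrow ending in $n$ has its label in $\fp$, so that $M_\DK(n)$ is simple. Restriction along \eqref{sequence} is a map
$$
\Hom(P,M_R(n))\to\Hom(M_R(n)^{\oplus r},M_R(n))
$$
between free modules of rank $r$. Over $\DK$ its kernel consists of the maps $P_{n-1}(x)\otimes\DK\to M_\DK(n)$. These vanish, since the simple module $M_\DK(n)$ is not a quotient of any $M_\DK(j)$ with $j<n$. So restriction is bijective over $T$. Then \eqref{sequence} splits over $T$, and $v_n\in B_n\otimes T$.

Otherwise $\fp=(c_n-c_i)$ for an arrow $i\to n$. For $j\ne i,n$ the elements $c_n-c_j$ and $c_i-c_j$ are units of $T$. By the Chinese remainder theorem some polynomial in $\Omega$ with coefficients in $T$ acts on $B_n\otimes T$ as $b\mapsto b_i+b_n$. In particular, $v_i+v_n\in B_n\otimes T$. Composing this operator with $c_n-\Omega$ gives $(c_n-c_i)F_i\subset B_n\otimes T$. As $\pi(u)=0$, we get $v_i\in B_n\otimes T$, and hence $v_n\in B_n\otimes T$.
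\end{proof}

\begin{theorem}\label{recursion}
We have $B_x=F_x\cong R$. For $n>x$ there is a projective cover of $R$-modules $\varphi\colon F_n\to D_n$ such that
$$
B_n=\{(u,f)\in B_{n-1}\oplus F_n\mid\pi(u)=\varphi(f)\}.
$$
\end{theorem}
\begin{proof}
The first claim holds because $P_x(x)=M_R(x)$. For $n>x$, the module $B_n$ projects onto $B_{n-1}$ and onto $F_n$. By Proposition \ref{gluing}, the rule $\varphi(f)=\pi(u)$ for $(u,f)\in B_n$ defines a surjection $F_n\to D_n$. If $\pi(u)=\varphi(f)$, choose $(u',f)\in B_n$. Then $(u-u',0)\in B_n$ by the same proposition, so $(u,f)\in B_n$.

The module $F_n$ is free, so it remains to show that $\ker\varphi\subset\fm F_n$. Otherwise $\varphi$ kills a member $f$ of a basis of $F_n$. Then $Rf$ is a proper direct summand of $B_n$ as an $R[\Omega]$-module. By Theorem \ref{struktursatz} this contradicts the indecomposability of $P_n(x)$.
\end{proof}

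\section{The comparison of two blocks}

Let $\Lambda'$ be a non-critical class for a second algebra $\fg'$. We mark its data by primes. To apply Theorem \ref{recursion} we have to deform both blocks over the same ring.

\begin{lemma}\label{common}
Suppose that $\Lambda$ and $\Lambda'$ have antidominant elements and that their Coxeter systems are identified so that $q_{st}=q'_{st}$ for all $s\ne t$. Then there are separating maps $h$ and $h'$ into the same space $E$ under which the roots of corresponding reflections have proportional images.
\end{lemma}
\begin{proof}
Let $\tilde V$ be the real vector space with basis $(b_s)_{s\in\CS(\Lambda)}$ and with the form given by $(b_s,b_s)=2$ and $(b_s,b_t)=-\sqrt{q_{st}}$. Sending $b_s$ to suitable positive multiples of $\alpha_s$ and $\alpha'_s$ defines surjections $p\colon\tilde V\to V$ and $p'\colon\tilde V\to V'$ that preserve the forms. They intertwine the simple reflections, and their kernels lie in the radical of $\tilde V$. These last two properties persist if we rescale $p$ or $p'$ by a positive constant on the span $\tilde V_c$ of a component $c$ of the Coxeter graph.

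It suffices to rescale so that $\tilde N=\ker p+\ker p'$ contains no non-zero vector with non-negative coordinates. Then Lemma \ref{separating} applies to $V/p(\tilde N)=\tilde V/\tilde N=V'/p'(\tilde N)$, and we are done. If the simple integral roots are linearly independent, there is nothing to do.

There are finitely many components, since $\dim V<\infty$. Call $c$ \emph{affine} if the radical of $\tilde V_c$ contains a vector $\delta_c\ne0$ with non-negative coordinates. Then $\delta_c$ has support $c$, so $c$ is finite, and $\tilde V_c$ is positive semidefinite with radical $\DR\delta_c$ \cite[Theorem 4.3, Lemma 4.5]{Kac}. A positive semidefinite component that is not affine has zero radical, as one sees by taking absolute values of coordinates. We claim that there is a linear form $\eta$ on $V$ such that $\eta p$ is positive on each $\delta_c$ and vanishes on the radicals of the other components.

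By rationality, $p(\delta_c)$ has a positive multiple $\gamma_c\in\DN\Pi$. It is orthogonal to $V$, hence fixed by $\CW(\Lambda)$. A shortest element of a coset $w\CW(\Lambda)\subset\CW$ keeps all positive integral roots positive. So $w\gamma_c\in\DN\Pi$ for all $w\in\CW$. Put $\gamma=\sum_c\gamma_c$, choose $w$ such that $w\gamma$ has minimal height, and let $J\subset\Pi$ be the support of $w\gamma$. Then $(w\gamma,\alpha)\le0$ for all $\alpha\in\Pi$. As $(\gamma,\gamma)=0$, equality holds for $\alpha\in J$, so the form on $\DR J$ is positive semidefinite. The inequality is strict if $\alpha\notin J$ is adjacent to $J$.

Each root $w\alpha_s$ is orthogonal to $w\gamma$ and has connected support. So its support either lies in $J$ or is orthogonal to $J$, and the same alternative holds for all $s$ in one component. Let $\eta(v)$ be the sum of the $J$-coordinates of $wv$. Then $\eta(\gamma_c)>0$, and every component is either positive semidefinite or killed by $\eta p$. This proves the claim.

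Construct $\eta'$ in the same way and rescale so that $\eta p(\delta_c)=\eta'p'(\delta_c)=1$ for all affine $c$. Then $\eta p$ and $\eta'p'$ agree on the radical of $\tilde V$, so they vanish on $\tilde N$. But they are positive on each non-zero vector of the radical with non-negative coordinates.
\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ and $\Lambda'$ be non-critical classes for symmetrizable Kac-Moody algebras $\fg$ and $\fg'$, and let $\lambda\in\Lambda$ and $\lambda'\in\Lambda'$. Assume that
\begin{enumerate}
\item $\lambda$ and $\lambda'$ are both dominant or both antidominant,
\item an isomorphism identifies the Coxeter system $(\CW(\Lambda),\CS(\Lambda))$ with $(\CW'(\Lambda'),\CS'(\Lambda'))$,
\item it carries $\Stab(\lambda)$ onto $\Stab(\lambda')$,
\item $q_{st}=q'_{st}$ for all $s,t\in\CS(\Lambda)$ such that $st$ has infinite order.
\end{enumerate}
Then there is a $\DC$-linear equivalence $\CO_\Lambda\cong\CO'_{\Lambda'}$ that sends $M(w.\lambda)$ to $M(w.\lambda')$ for all $w\in\CW(\Lambda)$.
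\end{theorem}
\begin{proof}
Let $\lambda$ and $\lambda'$ be antidominant. By Section \ref{graph}, the map $w.\lambda\mapsto w.\lambda'$ is an isomorphism of directed graphs. We use it to transport the enumeration. By (2) and (4) we have $q_{st}=q'_{st}$ for all $s\ne t$, so we can deform as in Lemma \ref{common}. Then the labels of corresponding arrows generate the same ideal of $R$.

For each $x$ there are isomorphisms $F_j(x)\cong F'_j(x)$ that carry $B_n(x)$ onto $B'_n(x)$ for all $n$. Indeed, we start with any isomorphism for $j=x$. Once they are chosen for $j<n$, they induce an isomorphism $D_n\cong D'_n$. This lifts to the projective covers, and Theorem \ref{recursion} applies.

By Theorem \ref{struktursatz}, a morphism $P_n(x)\to P_n(y)$ is the same as a family of linear maps $F_j(x)\to F_j(y)$, $j\le n$, that sends $B_n(x)$ into $B_n(y)$. So for $A_n=\End\bigl(\bigoplus_{x\le n}P_n(x)\bigr)$ we obtain isomorphisms $A_n\cong A'_n$. They commute with the surjections $A_n\to A_{n-1}$ induced by \eqref{sequence}, which omit the $n$-th map.

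By Proposition \ref{projectives}, $\CO_n$ is the category of finite dimensional right modules over $A_n\otimes\DC$, and the inclusion $\CO_{n-1}\subset\CO_n$ is restriction along $A_n\to A_{n-1}$. Every object of $\CO_\Lambda$ is the union of its submodules in the various $\CO_n$. Hence $\CO_\Lambda$ is equivalent to the category of those right modules over $\varprojlim(A_n\otimes\DC)$ that are unions of modules over the quotients $A_n\otimes\DC$. The same holds for $\Lambda'$, and this gives the equivalence. It matches the modules $M(\mu_n)=P_n(n)\otimes\DC$.

Now let $\lambda$ and $\lambda'$ be dominant. We apply the first case to $\Lambda^\circ$ and $(\Lambda')^\circ$, restrict to modules with a Verma flag, and use Theorem \ref{tilting}. This yields an equivalence of exact categories $\CM_\Lambda\cong\CM'_{\Lambda'}$ that matches the Verma modules. All weights of modules in $\CO_\Lambda$ are $\le\lambda$. So each $M(\mu)$ has a projective cover $P(\mu)\to M(\mu)$ in $\CO_\Lambda$ whose kernel has a Verma flag \cite{RW}. By the horseshoe lemma, each object of $\CM_\Lambda$ is a quotient of a finite sum of the $P(\mu)$ with kernel in $\CM_\Lambda$. These sums are therefore exactly the projective objects of the exact category $\CM_\Lambda$. They are small projective generators of $\CO_\Lambda$, so $\CO_\Lambda$ is equivalent to the category of contravariant linear functors from them to vector spaces \cite[Theorem 3.1]{Mit}. Thus the equivalence extends to $\CO_\Lambda\cong\CO'_{\Lambda'}$.
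\end{proof}

\begin{remark}
Conditions (1)--(3) are those of \cite[Theorem 4.1]{Fie2}, except that we did not use the finiteness of the stabilizers. Condition (4) follows from (2) if all $q_{st}$ and $q'_{st}$ are at most $4$, as is the case for algebras of finite or affine type. So the deduction of the Kazhdan-Lusztig formula in \cite[Section 5]{Fie2} is unaffected for classes with all $q_{st}\le4$.
\end{remark}

\section{An application}

We now show that condition (4) cannot be omitted. Let $\Lambda$ again have an antidominant element $\lambda$, and take $N=0$ in Lemma \ref{separating}, so that $V\subset E$. Consider the truncated version
$$
Z_n=\{(z_j)\in R^n\mid z_i\equiv z_j\bmod(c_j-c_i)\text{ for all arrows }i\to j\le n\}
$$
of the algebra found in \cite{Fie1}.

\begin{lemma}\label{center}
The center of $\CO_n$ is $Z_n\otimes\DC$, and the center of $\CO_\Lambda$ is $\varprojlim(Z_n\otimes\DC)$.
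\end{lemma}
\begin{proof}
The algebra $B_n(1)=\End(P_n(1))$ embeds into $R^n$ by its action on the $\DV M_R(j)$. It contains the constants, so $F_j(1)=R$. Proposition \ref{gluing}, applied to $z-z_n\cdot1$, shows by induction that $B_n(1)=Z_n$.

Each $z\in Z_n$ thus acts naturally on the functor $\DV$. By Theorem \ref{struktursatz} it defines a central element of $A_n$, which acts by $z_j$ on $M_R(j)$ and by $z$ on $P_n(1)$. So evaluation maps the center of $\CO_n$ onto $\End(P_n(1)\otimes\DC)=Z_n\otimes\DC$. It is injective, because $\DV$ is faithful on projectives modulo $\fm$, again by Theorem \ref{struktursatz}. These identifications depend only on the set $\{\mu_1,\dots,\mu_n\}$ and are compatible with restriction to $\CO_{n-1}$. The second claim follows.
\end{proof}

\begin{lemma}\label{dihedral}
Let $\Lambda$ be regular, let $s,t\in\CS(\Lambda)$ generate an infinite group, and put $a=\sqrt{q_{st}}$. Let the enumeration begin with the $n=2d+1$ weights $w.\lambda$ with $w\in\langle s,t\rangle$ and $l(w)\le d$, in order of length. Then, compatibly with $d$,
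$$
Z_n\otimes\DC\cong\DC[X,Y]/\bigl((X^2-aXY+Y^2)+(X,Y)^{d+1}\bigr).
$$
\end{lemma}
\begin{proof}
Let $\alpha$ and $\beta$ be the positive multiples of $\alpha_s$ and $\alpha_t$ of square length $2$, so $(\alpha,\beta)=-a$. Choose $\omega_s,\omega_t\in\fh^*$ with $(\omega_s,\alpha)=(\omega_t,\beta)=1$ and $(\omega_s,\beta)=(\omega_t,\alpha)=0$. We index tuples by $w$. Then $X_w=\omega_s-w\omega_s$ and $Y_w=\omega_t-w\omega_t$ define elements $X,Y\in Z_n$. The vector $\alpha-2\omega_s+a\omega_t$ is fixed by $s$ and $t$, so
$$
Y_{ws}=Y_w,\qquad X_{ws}=X_w+w\alpha=\alpha+aY_w-X_w.
$$
Hence $X^2-aXY+Y^2-\alpha X-\beta Y$ has the same value at $w$ and $ws$, and by symmetry at $wt$. It vanishes at $w=1$, so it is zero. Thus $X^2-aXY+Y^2=0$ in $Z_n\otimes\DC$.

Let $w$ have length $l\ge1$ and end in $t$. The other elements of $\langle s,t\rangle$ of length $\le l$ form $l$ cosets $\{u,us\}$. Let $\xi^w$ be the product of the elements $Y-Y_u\cdot1$ over these cosets. It vanishes at all elements enumerated before $w$. Its value at $w$ is a product of $l$ non-zero linear forms, as the stabilizer of $\omega_t$ in $\langle s,t\rangle$ is $\{1,s\}$. Define $\xi^w$ symmetrically if $w$ ends in $s$, and put $\xi^1=1$.

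Exactly $l$ arrows end in $w.\lambda$. If an element of $Z_n$ vanishes before $w$, then its value at $w$ is divisible by the product of their labels. By degree, the value of $\xi^w$ is a scalar multiple of this product. So the $\xi^w$ form an $R$-basis of $Z_n$, and $Z_n\otimes\DC$ is generated by $X$ and $Y$. The basis is homogeneous of degrees $\le d$, so monomials of degree $d+1$ lie in $\fm Z_n$. The algebra on the right therefore maps onto $Z_n\otimes\DC$, and both have dimension $2d+1$.
\end{proof}

\begin{theorem}\label{counterexample}
Let $\fg$ have Cartan matrix $\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$ with $a=2$ or $a\ge5$. The class $\Lambda$ of $\lambda=-2\rho$ is non-critical and regular, $\lambda$ is antidominant, and $\CW(\Lambda)=\CW$ is infinite dihedral. The center of $\CO_\Lambda$ is
$$
\DC[[X,Y]]/(X^2-aXY+Y^2).
$$
The blocks for $a=2$ and $a=5$ satisfy (1)--(3) of Theorem \ref{main}, with trivial stabilizers, but they are not equivalent.
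\end{theorem}
\begin{proof}
Normalize the form so that the simple roots $\alpha,\beta$ have square length $2$. Suppose that $2(\rho,\gamma)\in\DZ(\gamma,\gamma)$ for a positive imaginary root $\gamma$. As $(\gamma,\gamma)\le0<(\rho,\gamma)$, we have $2(\rho,\gamma)=-m(\gamma,\gamma)$ with $m\ge1$. Writing $m\gamma=k\alpha+l\beta$ we get positive integers with
$$
k^2+l^2+k+l=akl.
$$
Take such a solution with $k+l$ minimal and $k\ge l$. The other root of this quadratic equation in $k$ is $al-1-k=(l^2+l)/k$, a positive integer. Minimality gives $k^2\le l^2+l$. So $k=l$ and $a=2+2/k\in\{3,4\}$, a contradiction.

Since $\CW$ permutes the imaginary roots, none of them satisfies the integrality condition at any point of $\CW.\lambda$, while all real roots do. So $\Lambda=\CW.\lambda$ is non-critical and $\CW(\Lambda)=\CW$. Moreover, $w.\lambda-\lambda=\rho-w\rho>0$ for $w\ne1$. The center is given by Lemmas \ref{center} and \ref{dihedral}. For $a=2$ it contains the non-zero nilpotent element $X-Y$. For $a=5$ the quadratic form has two distinct linear factors, so the center is reduced. But equivalent abelian categories have isomorphic centers.
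\end{proof}

\begin{proposition}\label{necessity}
Let $\Lambda$ and $\Lambda'$ be regular classes with antidominant elements $\lambda$ and $\lambda'$ that satisfy condition (2) of Theorem \ref{main}. If there is a $\DC$-linear equivalence $\CO_\Lambda\cong\CO'_{\Lambda'}$ that sends each $L(w.\lambda)$ to $L(w.\lambda')$, then condition (4) holds.
\end{proposition}
\begin{proof}
Let $st$ have infinite order. Consider the Serre subcategories generated by the $L(w.\lambda)$ for $w$ in $\{1,s,t,st,ts\}$, in $\{1,s\}$ and in $\{1,t\}$. The center of the first is the algebra of Lemma \ref{dihedral} with $d=2$. Let $I$ be its maximal ideal. By Lemma \ref{center}, restriction to the second subcategory kills $Y$ but not $X$, and restriction to the third kills $X$ but not $Y$. So the equivalence respects the lines $\DC X$ and $\DC Y$ in $I/I^2$. Any generators $X_1$ and $Y_1$ of these lines satisfy, up to a scalar, exactly one relation $k_1X_1^2+k_2X_1Y_1+k_3Y_1^2=0$ in $I^2$. We recover $q_{st}$ as $k_2^2/(k_1k_3)$.
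\end{proof}

The rings in Theorem \ref{counterexample} are the completed cohomology rings of the flag varieties of rank two, which are well known \cite[Section 10]{Kit}. The role of the realization in the related theory of Hecke categories is discussed in \cite{Haz}. The example also shows that the classification of Kac-Moody blocks by their Bruhat posets in \cite[Theorem 3]{New} needs an additional hypothesis.

\end{document}
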